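\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\D{\mathrm{d}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{All real meromorphic potentials with two degrees of freedom\\
whose general solution has singlevalued powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find all the Hamiltonians $H=(p_1^2+p_2^2)/2+V(q_1,q_2)$, with $V$ real and meromorphic on $\C^2$,
for which some integer powers $q_1^{n_1},q_2^{n_2}$ of the general solution are singlevalued in complex time.
Nothing is assumed about the form or the growth of $V$, or about a second integral.
We first show that $V$ is a polynomial plus at most two inverse squares,
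which excludes trigonometric and all other transcendental potentials.
We then show that $V$ decouples or belongs to one of eight explicit families, and that all of these have the property.
Four of the families are H\'enon-Heiles cases, and three strictly contain the other H\'enon-Heiles cases,
one of them being sextic.
The eighth is the quartic 1:6:8 with two inverse squares,
which we integrate by a birational transformation.
\end{abstract}

\tableofcontents

% ==========================================================================
\section{Introduction}

Take a particle in the plane, with Hamiltonian and equations of motion
\begin{equation}
H=\tfrac12(p_1^2+p_2^2)+V(q_1,q_2),\qquad q''=-\nabla V(q).
\label{eqH}
\end{equation}
Conte, Musette and Verhoeven \cite{CMV} asked for the list of potentials
for which some powers $q_j^{n_j}(t)$ of the general solution are singlevalued.
We give this list when $V$ is meromorphic on $\C^2$ and \emph{real}, that is, $V(\bar q)=\overline{V(q)}$.
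Additive constants in $V$ are ignored throughout. The property in question is the following.

\begin{quote}
(P) There are nonzero integers $n_1,n_2$ and a dense set of complex initial data such that,
whenever the solution continues holomorphically along a closed path of the $t$-plane
without meeting the poles of $V$, the germs $q_1^{n_1},q_2^{n_2}$ return to themselves.
\end{quote}
This is the Painlev\'e property for $q_j^{n_j}$, in a form which allows essential singularities and natural boundaries.

The known coupled examples come from the Painlev\'e test and from searches for second integrals,
applied to prescribed cubic and quartic potentials \cite{BSV,CTW,RDG,GDR,H}.
They are the seven H\'enon-Heiles cases SK, KdV5, KK, 1:2:1, 1:6:1, 1:6:8 and 1:12:16,
whose integration was completed in \cite{CMVc}.
A selection from first principles was begun in \cite{CMV}.
Under an extra assumption it leads to $V=f_1(q_1)f_2(q_2)+h_1(q_1)+h_2(q_2)$,
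and it leaves open the trigonometric candidates, the case $n_j=\pm2$ and the test of the rational candidates.
The seven cases are presented as the only ones in \cite{CMVc,CMVs}.
The complete classifications that we know of concern Liouville integrability of homogeneous potentials,
for instance the polynomials of degree three and four \cite{MP3,MP4}.

Our main result, Theorem \ref{thmMain}, is a necessary and sufficient condition for (P).
It shows that the list of seven is incomplete. Like the programme of \cite{CMV}, the proof has two parts.
\begin{enumerate}
\item
\emph{Selection.}
We apply Painlev\'e's $\alpha$-method to the system (\ref{eqH}) itself, near the poles of $V$ and near infinity.
For a transcendental $V$ the right rescaling at infinity is not given in advance,
and finding it is the main new step (Proposition \ref{propGrowth}).
\item
\emph{Integration.} We check that every selected potential has (P).
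\end{enumerate}

Section \ref{secSelection} reduces $V$ to a polynomial plus inverse squares.
Section \ref{secEight} lists the eight families and compares them with the seven cases.
Section \ref{secPoly} selects the polynomial part.
Sections \ref{secPoint} and \ref{secBirational}, which do not depend on section \ref{secPoly}, contain the integration.

% ==========================================================================
\section{Selection of the form of the potential}
\label{secSelection}

This section proves the following.

\begin{theorem}\label{thmForm}
If a real meromorphic potential has {\rm(P)}, then {\rm(P)} holds with $n_1=n_2=2$, and
\begin{equation}
V=W(q_1,q_2)+\frac{\alpha}{q_1^2}+\frac{\beta}{q_2^2},
\label{eqForm}
\end{equation}
where $\alpha,\beta$ are real and $W$ is a real polynomial, even in $q_1$ if $\alpha\ne0$ and even in $q_2$ if $\beta\ne0$.
\end{theorem}

\subsection{Return maps}

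If a solution continues along a closed path, so do all nearby solutions.
This defines a holomorphic \emph{return map} on a connected neighbourhood of the initial point.
It is symplectic, preserves $H$ and commutes with the flow.
By a \emph{sign change} we mean a matrix $\sigma=\mathrm{diag}(\pm1,\pm1)$.

\begin{lemma}\label{lemSign}
Under {\rm(P)}, every return map is $(q,p)\mapsto(\sigma q,\sigma p)$ for a sign change $\sigma$ with $V\circ\sigma=V$.
\end{lemma}

\begin{proof}
Write the map as $(q,p)\mapsto(Q,P)$. The identity $Q_j^{|n_j|}=q_j^{|n_j|}$ holds on a dense set, hence everywhere.
So $Q_j=\zeta_jq_j$ with $\zeta_j$ constant, and $P_j=\zeta_jp_j$ by differentiation along the flow.
The map is symplectic, so $\zeta_j^2=1$. It preserves $H$, so $V\circ\sigma=V$.
\end{proof}

In particular (P) implies the following property, which makes sense in any dimension and refers to no coordinates.
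\begin{quote}
(P$_2$) Every return map along a closed path described twice is the identity.
\end{quote}
Below, $u\cdot v=\sum u_jv_j$ is the complex bilinear product, and $u$ is \emph{isotropic} if $u\cdot u=0$.
Property (P$_2$) is preserved by $V(q)\to cV(a+Aq)$, where $c\neq0$ and $A^TA$ is a nonzero complex multiple of the identity,
since this only changes the coordinates and the unit of time.
The next lemma is the usual closedness of singlevaluedness, as in \cite{GR}.

\begin{lemma}\label{lemLimit}
Let $V_\nu\to V$ locally uniformly outside a proper analytic subset.
If the $V_\nu$ have {\rm(P$_2$)}, so does $V$.
If their return maps lie in a fixed finite linear group, so do those of $V$.
\end{lemma}

\begin{proof}
Consider a return map of $V$. After a small change of the initial point,
the solution meets the exceptional set only at isolated times, which a small deformation of the path avoids.
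The return maps of the $V_\nu$ then converge to that of $V$ near this point,
and the conclusion extends by analyticity.
\end{proof}

We also use the first order condition of Poincar\'e and Melnikov.

\begin{lemma}\label{lemMelnikov}
Let a solution of $V_0$ continue along a path $\gamma$ which is a closed path described twice.
Let $V_\varepsilon,\tilde V_\varepsilon$ be holomorphic in $(q,\varepsilon)$ near this orbit and have {\rm(P$_2$)},
with $V_\varepsilon-\tilde V_\varepsilon=\varepsilon^dU+O(\varepsilon^{d+1})$, $d\ge1$.
Then $J=\int_\gamma U(q(t))\,\D t$ takes the same value on all nearby solutions of $V_0$.
\end{lemma}

\begin{proof}
By variation of constants, and because the flow of $V_0$ is symplectic,
the two return maps differ by $\varepsilon^d$ times the Hamiltonian vector field of $J$, up to $O(\varepsilon^{d+1})$.
Both maps are the identity, so $\D J=0$.
\end{proof}

Two elementary obstructions will recur.
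Suppose that a line $q=\varphi v$, with $v\cdot v\neq0$, is invariant under the motion, and let $c\ne0$.
\begin{itemize}
\item[(O1)] If $V=c\varphi^k$ on the line, with $k\in\mathbb Z\setminus\{0,2\}$,
there is a solution $\varphi=Ct^{-2/(k-2)}$. So (P$_2$) requires $k\in\{-2,1,3,4,6\}$.
\item[(O2)] If $V=ce^{\varphi}$ on the line, there is a solution $\varphi=C-2\log t$. So (P$_2$) fails.
\end{itemize}

\subsection{Polar curves which are not isotropic}

Assume (P). Let $a$ be a generic point of an irreducible polar curve of order $k$,
and suppose that the curve has a normal $v$ at $a$ with $v\cdot v=1$.
Then $\varepsilon^kV(a+\varepsilon q)\to c\,(v\cdot q)^{-k}$ with $c\neq0$, so $k=2$ by (O1).

For the limit potential, the return map of the solution $q=Ct^{1/2}v$ along the unit circle is the reflection in $v^\perp$.
By Lemma \ref{lemSign} it is a limit of maps $q\mapsto\sigma q+(\sigma a-a)/\varepsilon$.
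Hence this reflection is a sign change $\sigma$, and $\sigma a=a$.
The polar curve is therefore a coordinate axis, say $q_1=0$, and $V$ is even in $q_1$.

Near $a$ we can now write $V=c(q_2)/q_1^2$ plus a holomorphic function.
For small $\varepsilon$ the return map above is exactly $\sigma$, so it preserves $p_2$. Thus
\[
0=\oint\frac{\partial}{\partial q_2}\bigl[\varepsilon^2V(a+\varepsilon q)\bigr]\D t
=\varepsilon\,c'(a_2)\oint\frac{\D t}{C^2t}+O(\varepsilon^2),
\]
and $c$ is constant.
This gives (\ref{eqForm}) with the stated parities, except that $W$ is so far only meromorphic.
In the coordinates
\[
z=q_1+iq_2,\qquad w=q_1-iq_2,\qquad z''=-2V_w,\qquad w''=-2V_z,
\]
its polar curves satisfy $\D z\,\D w=0$. They are therefore lines $z=\text{const}$ or $w=\text{const}$.

\subsection{Isotropic polar lines}

Suppose that $W$ has such a pole. By reality it has poles on two conjugate lines, which meet at a real point.
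Only (P$_2$) will be used, so we move this point to the origin.
There $W$ is a Laurent series in $z,w$ with exponents bounded below. Let $g_j(w)$ be the coefficient of $z^{-j}$.

Apply Lemma \ref{lemMelnikov} to $\varepsilon V$ and $0$.
The integral $\oint V(a+vt)\,\D t$ is then locally independent of $v$.
It is also homogeneous of degree $-1$ in $v$, so it vanishes.
For the line $z=t$, $w=w_0+ut$, with $w_0\ne0$ small, and a small circle around $t=0$, this reads
\[
\sum_{j\ge1}\frac{u^{j-1}}{(j-1)!}\,g_j^{(j-1)}(w_0)=0 .
\]
So $g_1=0$ and $g_j$ is a polynomial of degree at most $j-2$.
Every monomial of $W$ with a negative power of $z$ thus has total degree at most $-2$.

Let $V_d$ be the lowest homogeneous component of $V$ at the origin.
It is real, it has (P$_2$) by Lemma \ref{lemLimit}, and $d\le-2$.
If $d<-2$, then $V_d$ is a Laurent polynomial in $z,w$.
A maximum of $|V_d|$ on the real unit circle then gives an invariant line which contradicts (O1).
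Hence $d=-2$ and
\[
V_{-2}=\frac{f(s)}{r^2},\qquad r^2=zw,\qquad s=\frac zw=e^{2i\theta}.
\]
Here $f$ is rational, with $f\sim cs^{-l}$ at $s=0$ for some $l\geq1$ and $c\neq0$. By reality $f$ also has a pole at $s=\infty$.

The quantity $I=r^4\theta'^2/2+f$ is conserved, and $r''=2I/r^3$. So there are solutions with
\[
r^2=\sqrt{-8I}\;t,\qquad t\,s'=s\sqrt{1-f(s)/I}.
\]
Fix a small $\delta>0$. For large $I$, the solution with $s(\delta)=\delta$ stays close to $s=t$
while $t$ goes twice around $|t|=\delta$. By (P$_2$) it closes up, whence
\[
\oint_{|s|=\delta}\frac{\D s}{s\sqrt{1-f(s)/I}}=2\pi i .
\]
Expanding in $1/I$, we find that $f^m$ has mean zero on $|s|=\delta$ for every $m\ge1$.

This is impossible, by the one-variable argument of Duistermaat and van der Kallen \cite{DK}, which we recall.
For large $I$ write $1-f/I=h(s)\prod_{j=1}^l(1-s_j/s)$ on $|s|\le\delta$,
where the $s_j$ are the small roots of $f(s)=I$ and $h$ is holomorphic without zeros.
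The mean of $\log(1-f/I)$ is zero, so $h(0)=1$. Therefore
\begin{equation}
\prod_{j=1}^l(-s_j)=-c/I .
\label{eqRoots}
\end{equation}
Analytic continuation in $I$ permutes the roots of $f(s)=I$ transitively, and $f$ has another pole.
So (\ref{eqRoots}) also holds for a set of $l$ roots of which at most $l-1$ tend to $0$ as $I\to\infty$.
Each of those has size $|I|^{-1/l}$ and the others stay away from $0$, a contradiction.
Thus $W$ is entire.

\subsection{Growth at infinity}

The next statement finishes the proof of Theorem \ref{thmForm}. It holds in every dimension.

\begin{proposition}\label{propGrowth}
Let $W$ be entire on $\C^n$ and real on $\R^n$.
If $V=W+\sum_j\alpha_j/q_j^2$ has {\rm(P$_2$)}, then $W$ is a polynomial.
\end{proposition}

For $n=1$, a related result is the incompleteness of $q''=f(q)$ for nonlinear entire $f$ \cite{F}.
For $n\geq2$ reality is essential: if $V=f(q_1+iq_2)$ with $f$ entire, all solutions are entire.

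We combine Zalcman's rescaling \cite{Z} with the idea of Wiman and Valiron \cite{Hay}
that an entire function resembles an exponential $e^{\ell\cdot q}$ near a point of maximum modulus.
Such a limit contradicts (P$_2$) by (O2), but only when $\ell$ is not isotropic.
We therefore take the maximum over a lens-shaped domain with a real edge, whose normals off the edge are never isotropic.

\begin{proof}
Suppose that $W$ is not a polynomial. With $|q|$ the Hermitian norm, put
\[
\|q\|=|q|+2|\im q|,\qquad M(s)=\max_{\|q\|\le s}|W(q)| .
\]

\emph{Step 1: the scale.}
For each integer $N\ge2$ choose $R\ge N$ with $M(R/2)>2^NM(R/4)$.
This is possible, since otherwise $M(s)=O(s^N)$.
Let $q_N$ maximize $(1-\|q\|/R)^N|W(q)|$ on $\|q\|\leq R$, and put $s=\|q_N\|$ and $\rho=(R-s)/N$. Then
\[
(N\rho/R)^N|W(q_N)|\ge2^{-N}M(R/2)>M(R/4).
\]
So both $|W(q_N)|$ and $\rho^N|W(q_N)|$ exceed $M(R/4)$, and $s>R/4$. As $N\to\infty$ it follows that
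\begin{equation}
s/\rho\to\infty,\qquad \rho^2|W(q_N)|\to\infty .
\label{eqScale}
\end{equation}
By maximality,
\begin{equation}
\frac{|W(\tilde q)|}{|W(q_N)|}\le\Bigl(1-\frac hN\Bigr)^{-N}
\qquad\text{whenever}\quad h=\frac{\|\tilde q\|-s}{\rho}<N .
\label{eqBound}
\end{equation}
Take centres $c_N=q_N+O(\rho)$.
By (\ref{eqBound}) the functions $W(c_N+\rho q)/|W(q_N)|$ are locally bounded.
Passing to subsequences, here and below, they converge to an entire function $U\not\equiv0$.
By (\ref{eqScale}) the rescaled inverse squares tend to $0$ outside at most $n$ hyperplanes. So $U$ has (P$_2$).

\emph{Step 2: maximum far from the edge.}
Suppose that $|\im q_N|/\rho\to\infty$, and take $c_N=q_N$.
For $\tilde q=q_N+\rho q$ we have $h\to a\cdot\re q+b\cdot\im q$, where
\[
a=\lim\frac{\re q_N}{|q_N|},\qquad
b=\lim\Bigl(\frac{\im q_N}{|q_N|}+\frac{2\im q_N}{|\im q_N|}\Bigr).
\]
Thus $|U|\le|e^{\ell\cdot q}|$ with $\ell=a-ib$, and $U=ce^{\ell\cdot q}$ by Liouville's theorem.
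Since $\re(\ell\cdot\ell)=|a|^2-|b|^2\le-3$, this contradicts (O2).

\emph{Step 3: maximum near the edge.}
We may now assume that $|\im q_N|/\rho$ is bounded, and take $c_N=\re q_N$. Then $U$ is real.
Let $v$ be the real unit vector $\lim c_N/|c_N|$.
Since $s\ge|c_N|$ and $|c_N|/\rho\to\infty$, we have $h\le v\cdot\re q+2|\im q|+o(1)$ for $\tilde q=c_N+\rho q$. Hence
\[
U=e^{v\cdot q}g(q),\qquad g\ \text{real},\qquad|g(q)|\le e^{2|\im q|}.
\]
For $\eta\in\R^n$ put $B(\eta)=\sup_{\xi\in\R^n}\log|g(\xi+i\eta)|$.
This function is finite and even, and it is convex by the three lines theorem.
Since $B\le2|\eta|$, its subgradients have norm at most $2$.

Suppose first that $B$ is bounded on $\R v$.
By Liouville's theorem $g$ is constant on each line $\xi+\C v$ with $\xi$ real, so $v\cdot\nabla g\equiv0$.
A suitable sequence of real translates of $g$ converges to a real function $g_1$
whose modulus attains its nonzero supremum over $\R^n$ at $0$.
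Then $\nabla g_1$ vanishes at $0$, hence on $\C v$.
The potential $e^{v\cdot q}g_1$ has (P$_2$), being a limit of multiples of translates of $U$.
It leaves the line $\C v$ invariant, which contradicts (O2).

Suppose finally that $B$ is unbounded on $\R v$, so that $\lim_{\tau\to+\infty}B(\tau v)/\tau>0$.
Let $\eta_\tau$ maximize $B(\eta)-|\eta-\tau v|^2/(2\sqrt\tau)$, and put $k_\tau=(\eta_\tau-\tau v)/\sqrt\tau$. Then
\begin{equation}
B(\eta_\tau+\eta)-B(\eta_\tau)\le k_\tau\cdot\eta+|\eta|^2/(2\sqrt\tau).
\label{eqTangent}
\end{equation}
So $k_\tau$ is the gradient of $B$ at $\eta_\tau$, and we may assume that $k_\tau\to k$. By convexity and maximality,
\[
k_\tau\cdot\eta_\tau\ge B(\eta_\tau)-B(0)\ge B(\tau v)-B(0).
\]
Division by $\tau$ gives $k\cdot v>0$.
Choose $q_\tau$ with $\im q_\tau=\eta_\tau$ and $\log|g(q_\tau)|\ge B(\eta_\tau)-1$.
By (\ref{eqTangent}) and Liouville's theorem, $U(q_\tau+q)/U(q_\tau)\to e^{\ell\cdot q}$ with $\ell=v-ik$.
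Since $\im(\ell\cdot\ell)=-2k\cdot v\ne0$, this again contradicts (O2).
\end{proof}

% ==========================================================================
\section{The eight families}
\label{secEight}

Let $(x,y)$ be real orthonormal coordinates with any origin.
Put $r^2=x^2+y^2$, and let $\sigma_x,\sigma_y$ be the reflections $x\to-x$ and $y\to-y$.
To each potential of Table \ref{Table1} we attach a group $\Gamma$.
It is generated by $\sigma_x$ if $V$ has a pole on $x=0$, by $\sigma_y$ if $V$ has a pole on $y=0$,
and by the entries of the last column.

\begin{table}[ht]
\caption{The potentials with property (P). All constants are real, and $a\ne0$.
In the first row each $P_j(u)$ is a polynomial of degree at most four, or is $c_{-2}u^{-2}+c_2u^2+c_4u^4+c_6u^6$.}
\label{Table1}
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|l|}
\hline
Name & $V$ & Further generators\\ \hline
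decoupled & $P_1(x)+P_2(y)$ & $\sigma_x$ ($\sigma_y$) if $P_1$ ($P_2$) is sextic\\ \hline
elliptic & $a_3(r^6-2\Delta x^2r^2+\Delta^2x^2)+a_2(r^4-\Delta x^2)+a_1r^2+\alpha/x^2+\beta/y^2$
 & $\sigma_x\sigma_y$ if $a_3\ne0$\\ \hline
parabolic & $a_4(16x^4+12x^2y^2+y^4)+a_3(8x^3+4xy^2)$ & $\sigma_y$ if $a_4\ne0$\\
 & $\qquad{}+a_2(4x^2+y^2)+2a_1x+\beta/y^2$ & \\ \hline
1:6:1a & $P(x+y)+P(x-y)+\beta/y^2$,\quad $P$ a polynomial of degree $\le4$ & none\\ \hline
1:6:1b & $a(x^4+6x^2y^2+y^4)+br^2+\alpha/x^2+\beta/y^2$,\quad $\alpha\beta\ne0$ & none\\ \hline
KK & $a(16x^3+3xy^2)+\gamma x+\beta/y^2$ & $\sigma_y$\\ \hline
1:6:8a & $a(8x^4+6x^2y^2+y^4)+b(4x^2+y^2)+\gamma x+\beta/y^2$ & $\sigma_y$\\ \hline
1:6:8b & $a(8x^4+6x^2y^2+y^4)+b(4x^2+y^2)+\alpha/x^2+\beta/y^2$,\quad $\alpha\ne0$ & $\sigma_y$\\ \hline
1:12:16 & $a(16x^4+12x^2y^2+y^4)+b(4x^2+y^2)+\alpha/x^2+\beta/y^2$,\quad $\alpha\ne0$ & $\sigma_y$\\ \hline
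\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{thmMain}
A real meromorphic potential on $\C^2$ has {\rm(P)} if and only if,
in some real orthonormal coordinates $(x,y)$, it appears in Table \ref{Table1}
and every element of $\Gamma$ acts on $(q_1,q_2)$ as a sign change.
\end{theorem}

The condition on $\Gamma$ is automatic when $(x,y)=(q_1,q_2)$.
Up to Euclidean motions, the table is therefore exactly the list of potentials with (P).

The rows KK, 1:6:1b, 1:6:8a and 1:12:16 are four of the seven cases of \cite{CMV}, the first after a complex shift of $x$.
The cases 1:2:1, KdV5 and SK are contained in the elliptic family with $a_3=0$,
the parabolic family with $a_4=0$, and 1:6:1a with $\deg P=3$.
Each of these three therefore accepts further terms of higher degree,
so the completeness asserted in \cite{CMV,CMVc} does not extend to such terms.
The row 1:6:8b contains none of the seven in general position and is contained in none of them.

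The table also bears on the missing confluence from 1:6:1 noted in \cite{CMV}.
If $\deg P=4$, a shift of $x$ turns 1:6:1a into
\[
a(x^4+6x^2y^2+y^4)+br^2+\gamma x+\beta/y^2 .
\]
Letting the quartic coefficient of $P$ tend to zero is then a confluence from this potential to SK.
It needs the linear term, which the 1:6:1 case of \cite{CMV} does not have.

All the rows are known as Liouville integrable systems, see \cite{H} and, for 1:6:1a, Inozemtsev \cite{I}.
The content of Theorem \ref{thmMain} is that they have (P) and that no other real meromorphic potential does.
The first assertion follows from the next statement, proved in sections \ref{secPoint} and \ref{secBirational}.

\begin{proposition}\label{propSuff}
For every potential of Table \ref{Table1}, all return maps belong to $\Gamma$.
\end{proposition}

% ==========================================================================
\section{Selection of the polynomial part}
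\label{secPoly}

We now prove the necessity in Theorem \ref{thmMain}.
Let $V$ be as in Theorem \ref{thmForm}, let $k=\deg W$, and let $W_j$ be the component of degree $j$.
Recall that each polar line is a coordinate axis and a mirror of $W$.
If $k\le2$, then $V$ is decoupled, after a rotation when $\alpha=\beta=0$. So let $k\ge3$.

\subsection{The leading part}

The potentials $V_\varepsilon=\varepsilon^kV(q/\varepsilon)$ tend to $W_k$,
and their inverse squares are $O(\varepsilon^{k+2})$.
By Lemma \ref{lemLimit}, the return maps of $W_k$ are sign changes of $q$ which preserve $V$.

As in \cite{MP3,MP4} we study a straight line solution,
and as in \cite{Combot} we use reality to choose one with a small transverse eigenvalue.
Rotate the axes so that $|W_k|$ is maximal on the real unit circle at $(x,y)=(1,0)$.
After multiplying $V$ by a real constant,
\[
W_k=-\frac{\mu(\mu+1)}{k}x^k-\frac{m(m+1)}{2}x^{k-2}y^2+O(y^3),\qquad\mu=\frac2{k-2},
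\]
and maximality gives $m(m+1)\le\mu(\mu+1)$. There is a solution
\begin{equation}
x=t^{-\mu},\qquad y=0,
\label{eqLine}
\end{equation}
whose transverse variational equation is $y''=m(m+1)t^{-2}y$.

Let $\sigma$ be its return map along the unit circle.
It preserves the $x$-axis and is an orthogonal involution,
so it multiplies all solutions of the variational equation by one sign.
Hence $2\mu$ and $2m$ are integers, and the logarithmic case $m=-1/2$ is excluded. We may take $m\geq0$, and then
\[
k\in\{3,4,6\},\qquad m\in\{0,\tfrac12,\dots,\mu\},\qquad
\sigma(x,y)=\bigl((-1)^{2\mu}x,\,(-1)^{2m}y\bigr).
\]
The full potential $V$ is invariant under $\sigma$.
When $\sigma$ is a reflection, the $x$- and $y$-axes are the coordinate axes,
and we relabel so that $(x,y)=(q_1,q_2)$.
The map $\sigma$ accounts for the last column of Table \ref{Table1}.

Two tools will be used.
First, we expand solutions near (\ref{eqLine}) in a small amplitude $\delta$.
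The coefficients satisfy inhomogeneous Euler equations, and (P$_2$) forbids logarithms in them.
Second, Lemma \ref{lemMelnikov} and Proposition \ref{propSuff} give a comparison principle.
\begin{itemize}
\item[(C)] Let $\tilde W$ be a polynomial of Table \ref{Table1}.
Suppose that $W-\tilde W$ has leading part $U$, of degree between $1$ and $k-1$.
Then $J=\int U(q(t))\,\D t$, taken twice around the unit circle, is constant on the solutions of $W_k$ near (\ref{eqLine}).
\end{itemize}
Indeed, the lemma applies to $V_\varepsilon$ and $\varepsilon^k\tilde W(q/\varepsilon)$
on the nonempty open set of nearby orbits which avoid the limits of the polar lines, and $J$ is holomorphic.
The same holds after a translation of the origin.

\subsection{The case $m=0$}

We claim that $W_y$ does not depend on $x$.
Otherwise let $g(y)x^j$ be its highest term in $x$, with $1\le j\le k-2$.
The substitution $x=X/\varepsilon$, $t=\varepsilon^{1/\mu}T$ gives
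\[
X_{TT}=\mu(\mu+1)X^{k-1}+O(\varepsilon),\qquad
y_{TT}=-\varepsilon^{k-2-j}\bigl(g(y)X^j+O(\varepsilon)\bigr).
\]
Take $X=T^{-\mu}+O(\varepsilon)$, with $y=y_0$ large and $y_T=0$ at $T=1$.
If $j=k-2$, then $g$ is constant because $m=0$, and $y$ contains $g\log T$ at $\varepsilon=0$.
If $j<k-2$, then $(k,j)=(4,1)$ or $(6,2)$, since $W$ is even in $x$ for $k=6$.
In both cases $j\mu=1$, and $y_T$ contains $-\varepsilon^{k-2-j}g(y_0)\log T$.
Either way (P$_2$) fails. Hence $W=P_1(x)+P_2(y)$.

If $k=6$, then $(x,y)=(q_1,q_2)$ and $P_1$ is even.
Since $x^2$ is an elliptic function, some solution $x(t)$ continues along any given closed path.
So the return maps of the equation for $y$ alone are sign changes too.
If $\deg P_2\ge5$, the leading part argument in one variable shows that $\deg P_2=6$ and that $P_2$ is even.
Thus $V$ is decoupled.

Let $k\le4$. Then $V$ is decoupled if it has no pole.
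Otherwise a polar line is a mirror of $W$.
The Hessian of $W$ is diagonal with generically distinct entries, so the reflection preserves or exchanges the $x$- and $y$-axes.
In the first case $V$ is decoupled.
In the second, with the polar line labelled $q_2=0$, we get $W=P(q_1+q_2)+P(q_1-q_2)$.
This is 1:6:1a if $\alpha=0$. If $\alpha\ne0$, then $P$ is even, and we obtain 1:6:1b.

\subsection{The case $m=\mu$}

Along solutions of $W_k$, the angular momentum $L=xy'-yx'$ satisfies $L'=(y\partial_x-x\partial_y)W_k$.
Suppose that this polynomial is $cx^{k-j}y^j+O(y^{j+1})$ with $c\ne0$. Here $j\geq2$.
On a solution with $x=t^{-\mu}+O(\delta)$ and $y=\delta(t^{-\mu}+t^{\mu+1})+O(\delta^2)$,
\[
L'=c\,\delta^j\,t^{-2\mu-2}(1+t^{2\mu+1})^j+O(\delta^{j+1}).
\]
The leading term has residue $jc\,\delta^j\neq0$, against (P$_2$).
So $W_k$ is a multiple of $r^k$, and $k=2n$ with $n=2$ or $3$.
For $n=3$ we have $\sigma=-1$, and $W$ has only terms of even degree.

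Put $z=x+iy$, $w=x-iy$. As $\lambda\to\infty$, the potential $\lambda^{-n(n+1)}V(\lambda^nz,\lambda w)$
retains only the monomials $(zw)^n$ and $z^{n+1}$. The limit equations are
\[
z''=Az^nw^{n-1},\qquad w''=Az^{n-1}w^n+Bz^n,\qquad A\ne0 .
\]
If $B\ne0$, they have the solution $z=z_0t^{-n\nu}$, $w=w_0t^{-\nu}$, where $\nu=2/(n^2-1)$ and
\[
A(z_0w_0)^{n-1}=n\nu(n\nu+1),\qquad Bz_0^n=\bigl[\nu(\nu+1)-n\nu(n\nu+1)\bigr]w_0 .
\]
Since $\nu=2/3$ or $1/4$, this violates (P$_2$). So $W$ contains neither $z^{n+1}$ nor, by reality, $w^{n+1}$.

For $k=4$ it follows that $W_3$ is $r^2$ times a linear form, which a translation removes.
In both cases we then have $W_{k-1}=0$, and $W_{k-2}$ is $r^{k-4}$ times a quadratic form.
Every mirror of $W$ passes through the origin and is a principal axis of this form.
We may thus rotate so that the form is diagonal and the polar lines lie on the axes.

Now $W=\tilde W+U$, with $\tilde W$ in the elliptic family and $U$ homogeneous of degree $1/\mu$.
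On the solutions $t^{-\mu}(\cos\theta,\sin\theta)$ we have $J=4\pi i\,U(\cos\theta,\sin\theta)$.
By (C), $U=0$ if $k=4$, and $U$ is a multiple of $r^2$ if $k=6$. So $V$ belongs to the elliptic family.

\subsection{The remaining cubic cases}

\emph{The case $m=3/2$.}
Evenness in $y$ gives $W_3=-2x^3-\frac{15}8xy^2$.
There is another solution $(x_0,y_0)\,t^{-2}$, with $x_0=8/5$ and $y_0^2=-384/125$.
The Hessian of $-W_3$ at $(x_0,y_0)$ has the eigenvalue $12$ and the trace $126/5$.
Its other eigenvalue $66/5$ is not of the form $m'(m'+1)$ with $2m'\in\mathbb Z$.
So the variational equation violates (P$_2$), and this case does not occur.

\emph{The case $m=1/2$.}
Here $W$ is even in $y$ and $W_3=-(16x^3+3xy^2)/8$, so $\alpha=0$.
After a shift of $x$ we have $W=W_3+cy^2+\gamma x$.
On solutions with $y=\delta t^{-1/2}+O(\delta^2)$,
\begin{equation}
\int y^2\,\D t=4\pi i\,\delta^2+O(\delta^3).
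\label{eqy2}
\end{equation}
So $c=0$ by (C), and $V$ is KK.

\emph{The case $m=1$.}
The equations of $W_3$ are $x''=6x^2+y^2$ and $y''=2xy+\kappa y^2$, with $\kappa$ real. Put $\tau=\delta t$ and
\[
x=t^{-2}(1+x_2\tau^2+x_3\tau^3+\cdots),\qquad y=t^{-2}(\tau+y_2\tau^2+y_3\tau^3+\cdots).
\]
The recursion gives $x_2=-1/12$, $y_2=-\kappa/2$, $x_3=\kappa/12$ and $y_3=1/12+\kappa^2/2$.
The order $\tau^4$ of $y$ is resonant, and it is free of logarithms only if
\[
0=2(x_2y_2+x_3)+\kappa(2y_3+y_2^2)=\tfrac5{12}\,\kappa\,(1+3\kappa^2).
\]
Hence $\kappa=0$ and $W_3=-(2x^3+xy^2)$.

The forms $\partial_xW_3$, $\partial_yW_3$ and $4x^2+y^2$ span all quadratic forms.
After a translation, therefore, $W=\tilde W+cy$ with $\tilde W$ parabolic.
Since $\int y\,\D t=4\pi i\,\delta+O(\delta^2)$, (C) gives $c=0$.
A mirror of $W$ is parallel to the $x$-axis, because $-W_3$ has a unique maximum on the unit circle.
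It is then $y=0$, because $W$ is even and not periodic in $y$. So $V$ belongs to the parabolic family.

\subsection{The remaining quartic case}

This is $k=4$, $m=1/2$. Here $W$ is even in $y$, and the equations of $W_4$ are
\[
x''=2x^3+\tfrac34xy^2,\qquad y''=\tfrac34x^2y+\kappa y^3 .
\]
Put $\tau=\delta^2t$, $x=t^{-1}(1+x_1\tau+x_2\tau^2+\cdots)$ and $y=\delta t^{-1/2}(1+y_1\tau+\cdots)$.
The recursion gives $x_1=-1/8$, $y_1=3/16-\kappa$ and $x_2=-y_1/4$.
The order $\tau^2$ of $y$ is resonant, and it requires
\[
0=\tfrac34(2x_2+x_1^2+2x_1y_1)+3\kappa y_1=3\bigl(\tfrac1{256}-y_1^2\bigr).
\]
So $\kappa=1/8$ or $\kappa=1/4$.

If $\kappa=1/8$, then $W_4=-(16x^4+12x^2y^2+y^4)/32$.
The cubics $\partial_xW_4$ and $2x^3+xy^2$ are independent.
So a shift of $x$ gives $W=\tilde W+cy^2$ with $\tilde W$ parabolic, and $c=0$ by (C) and (\ref{eqy2}).

If $\kappa=1/4$, then $W_4=-(8x^4+6x^2y^2+y^4)/16$.
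A shift of $x$ gives $W=\tilde W+c_1xy^2+c_2y^2$ with $\tilde W$ in 1:6:8a. Now
\[
\int xy^2\,\D t=4\pi i\,(x_1+2y_1)\,\delta^4+O(\delta^5)=-\pi i\,\delta^4+O(\delta^5).
\]
So (C) gives $c_1=0$, and then $c_2=0$ by (\ref{eqy2}).

When $\alpha=0$, we have reached the parabolic family or 1:6:8a.
When $\alpha\ne0$, $W$ is also even in $x$, no shift is needed, and we reach 1:12:16 or 1:6:8b.
All pairs $(k,m)$ have been treated, and in each case the generators of $\Gamma$ were found among the sign changes of $q$.
This proves the necessity in Theorem \ref{thmMain}.

% ==========================================================================
\section{Integration of the elliptic and parabolic families with a point transformation}
\label{secPoint}

We turn to Proposition \ref{propSuff}.
By Lemma \ref{lemLimit} and the proof of Lemma \ref{lemSign},
it suffices to take generic parameters among those with a given $\Gamma$,
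and to show that the $\Gamma$-invariant polynomials in $x,y$ are meromorphic in $t$ for generic initial data.
In the decoupled case this is classical, since each coordinate or its square is an elliptic function.

The elliptic and parabolic families separate in the coordinates of the same names.
We use the classical method, as in \cite{W} for 1:2:1 and in \cite{V} for curves of even degree.
Define $\lambda_1,\lambda_2$ and two functions $\phi,F$ as follows:
\begin{align*}
\text{elliptic:}\quad
&\lambda_1\lambda_2=\Delta x^2,\qquad(\lambda_1-\Delta)(\lambda_2-\Delta)=-\Delta y^2,\\
&\phi=\lambda(\lambda-\Delta),\qquad
F=\sum_{j=1}^3a_j\lambda(\lambda-\Delta)^j-\frac{\alpha\Delta}{\lambda}+\frac{\beta\Delta}{\lambda-\Delta};\\
\text{parabolic:}\quad
&\lambda_1+\lambda_2=2x,\qquad\lambda_1\lambda_2=-y^2,\qquad
\phi=\lambda,\qquad F=\sum_{j=1}^4a_j\lambda^{j+1}+\frac\beta\lambda .
\end{align*}
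With $\pi_j$ conjugate to $\lambda_j$, in both cases
\[
H=\frac{2\phi(\lambda_1)\pi_1^2+F(\lambda_1)-2\phi(\lambda_2)\pi_2^2-F(\lambda_2)}{\lambda_1-\lambda_2}.
\]
Hence $2\phi(\lambda_j)\pi_j^2+F(\lambda_j)=E\lambda_j+K$ with constants $E,K$.
The points $(\lambda_j,\nu_j)$, where $\nu_j=4\phi(\lambda_j)\pi_j$, lie on the curve
\[
\nu^2=R(\lambda)=8\phi(\lambda)\bigl(E\lambda+K-F(\lambda)\bigr),
\]
and they move according to
\[
\frac{\D\lambda_1}{\nu_1}+\frac{\D\lambda_2}{\nu_2}=0,\qquad
\frac{\lambda_1\D\lambda_1}{\nu_1}+\frac{\lambda_2\D\lambda_2}{\nu_2}=\D t .
\]
Generically $R$ is a polynomial with simple roots.
Its degree is six, or five when the top coefficient ($a_3$, respectively $a_4$) vanishes.
By Jacobi inversion, the symmetric polynomials in $\lambda_1,\lambda_2$ are Abelian functions of genus two,
restricted to a straight line.
So $x^2,y^2$ are meromorphic in the elliptic case, and $x,y^2$ in the parabolic case.

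It remains to treat the parameters for which $\Gamma$ is smaller.
For a point $A$ of the curve, let $\Theta_A$ be the divisor on the Jacobian formed by the pairs which contain $A$.
The function $(\lambda_1-c)(\lambda_2-c)$ has divisor
$\Theta_{c_+}+\Theta_{c_-}-\Theta_{\infty_+}-\Theta_{\infty_-}$, where $c_\pm$ are the points above $\lambda=c$.
Its zeros are thus double if $R(c)=0$, and its poles are double if $\deg R=5$.
A meromorphic function on $\C^2$ with an even divisor is a square.
In the elliptic case it follows that $x$ is meromorphic if $\alpha=a_3=0$,
that $y$ is meromorphic if $\beta=a_3=0$, and that $xy$ is meromorphic if $\alpha=\beta=0$.
In the parabolic case $y$ is meromorphic if $\beta=a_4=0$.
These are all the invariants required.

% ==========================================================================
\section{Integration of the other families with a Lax pair and a birational transformation}
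\label{secBirational}

For four rows we use the published integration \cite{VMC,CMVc}.
It states that, for the general solution, $x$ and $y^2$ are meromorphic on $\C$ in the cases KK and 1:6:8a,
and that $x^2$ and $y^2$ are meromorphic on $\C$ in the cases 1:6:1b and 1:12:16. Two rows are left.

\subsection{The case 1:6:1a}

If $\beta=0$ this potential is decoupled, so it is enough to treat generic parameters.
Call the coordinates $(\xi,\eta)$. After a shift of $\xi$ and a complex change of the unit of time, the equations are
\begin{equation}
\xi''=2\xi^3+6\xi\eta^2-2\omega\xi+2\kappa_1,\qquad
\eta''=(6\xi^2+2\eta^2-2\omega)\eta-\frac{\kappa_2^2}{4\eta^3}.
\label{eq161}
\end{equation}
They are a reduction of the autonomous matrix Painlev\'e II equation.
This reduction and the Lax pair are due to \cite{BCR}, see also \cite{GaR}. Put
\[
Q=\xi+\eta\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix},\qquad
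\eta^2\varphi'=\frac{i\kappa_2}2 .
\]
Then $Q''=2Q^3-2\omega Q+2\kappa_1$. This is equivalent to $A'=[A_+,A]$, where
\[
A(\zeta)=\begin{pmatrix}\zeta&Q\\Q&-\zeta\end{pmatrix}
+\frac1{2\zeta}\begin{pmatrix}\omega-Q^2&Q'\\-Q'&Q^2-\omega\end{pmatrix}
+\frac{\kappa_1}{2\zeta^2}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
and $A_+$ is the part which is polynomial in $\zeta$.

Such an equation is solved by factorization \cite{RS}. Let $A_0$ be the initial value.
We look for $g_-=1+O(1/\zeta)$, holomorphic for $|\zeta|>1$,
such that $g_+=g_-e^{tA_0}$ contains no negative power of $\zeta$.
This is a linear Toeplitz equation, whose operator is Fredholm, entire in $t$, and the identity at $t=0$.
By the analytic Fredholm theorem, the coefficients of $g_-$ are meromorphic for $t\in\C$.

For small $t$ put $\tilde A=g_-A_0g_-^{-1}=g_+A_0g_+^{-1}$, which contains only the powers $\zeta^{-2},\dots,\zeta$.
From $g_+'g_+^{-1}=g_-'g_-^{-1}+\tilde A$ we get $g_+'g_+^{-1}=\tilde A_+$.
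So $\tilde A$ satisfies the Lax equation, and $\tilde A=A$.
Its coefficients are polynomials in those of $g_-$.
Therefore $Q$ is meromorphic on $\C$, and so are $\xi=\frac12\tr Q$ and $\eta^2=\frac12\tr Q^2-\xi^2$.

\subsection{The case 1:6:8b}

Separating variables for this potential and its subcases are studied in \cite{RRG,RWT,GT}.
We show directly that it is birationally equivalent to (\ref{eq161}), a relation which we have not seen stated.
The use of Riccati variables follows the transformation between 1:6:1b and 1:6:8a in \cite{BEF}.

With $X=x^2$, $Y=y^2$ and a suitable unit of time, the equations are
\[
x''=(8X+3Y+4\omega)x-\frac{\kappa_1^2}{x^3},\qquad
y''=(3X+Y+\omega)y-\frac{\kappa_2^2}{y^3}.
\]
In terms of $u=(xx'-\kappa_1)/X$ and $v=(yy'-\kappa_2)/Y$ they become
\begin{align*}
X'&=2uX+2\kappa_1,& u'&=-u^2+8X+3Y+4\omega,\\
Y'&=2vY+2\kappa_2,& v'&=-v^2+3X+Y+\omega .
\end{align*}
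Put $\kappa=2\kappa_1+\kappa_2$ and
\[
d=u-2v,\qquad p=v^2-X-\tfrac12Y-\omega,\qquad s=p/d .
\]
Differentiation gives
\begin{align*}
d'&=-d\,(d+4v+2s),& p'&=-2vp-2dX-\kappa,\\
v'&=v^2+X-2p-\omega,& s'&=2vs+2s^2+p-2X-\kappa/d .
\end{align*}
The transformation is
\begin{equation}
\xi=-v-s,\qquad Z=s^2-X-\kappa/d .
\label{eqBirational}
\end{equation}
Indeed, the variables $(\xi,p,Z,d)$ satisfy the closed system
\begin{align*}
\xi'&=p-\xi^2-Z+\omega,& p'&=2\xi p+2dZ+\kappa,\\
Z'&=2(d-2\xi)Z+\kappa_2,& d'&=-d^2+4\xi d+2p .
\end{align*}
It follows that
\[
\xi''=2\xi^3+6\xi Z-2\omega\xi+2\kappa_1,\qquad
(d-2\xi)'+(d-2\xi)^2=6\xi^2+2Z-2\omega .
\]
So $\xi$ and $\eta=\sqrt Z$ solve (\ref{eq161}), and $\xi,Z$ are meromorphic on $\C$.
The inverse of (\ref{eqBirational}) is rational:
\begin{gather*}
d=2\xi+\frac{Z'-\kappa_2}{2Z},\qquad p=\xi'+\xi^2+Z-\omega,\qquad s=\frac pd,\\
x^2=s^2-Z-\frac\kappa d,\qquad y^2=2\bigl((\xi+s)^2-x^2-p-\omega\bigr).
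\end{gather*}
Hence $x^2$ and $y^2$ are meromorphic on $\C$ for generic initial data.
This completes the proofs of Proposition \ref{propSuff} and Theorem \ref{thmMain}.

% ==========================================================================
\section{Conclusion}

For real meromorphic potentials, the problem posed in \cite{CMV} has a complete answer.
The exponents can always be taken equal to two, no transcendental potential occurs,
and the coupled potentials form the eight families of Table \ref{Table1}.
In this class, singlevaluedness therefore implies Liouville integrability.

Complex potentials are not covered. The examples $V=f(q_1+iq_2)$ show that their list must contain arbitrary functions.
For more degrees of freedom, Proposition \ref{propGrowth} already reduces real entire potentials to polynomials,
but our treatment of isotropic poles is specific to the plane.

% ==========================================================================
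\end{document}
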